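\documentclass[12pt]{amsart}

\usepackage{lmodern}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Extreme and exposed points: an elementary proof]{An elementary approach to extreme and exposed points in Gaussian and hyperbolic secant shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Hagen, Ulanovskii, Zelent and Zlotnikov on the extreme and exposed points of the $L^1$ unit ball in spaces spanned by translates of the Gaussian or of the hyperbolic secant. Hayman's minimum modulus theorem is replaced by the Poisson inequality in a disk.
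\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Extreme and exposed points}

A point $f$ of the closed unit ball of a Banach space $X$ is \emph{extreme} if it is not the midpoint of two different points of the ball. It is \emph{exposed} if, for some $\Phi\in X^*$, it is the only point of the ball at which $\re\Phi$ is maximal. We write $\Ext(X)$ and $\Exp(X)$ for the sets of these points. Exposed points are extreme, and extreme points have norm one.

For spaces of analytic functions with the $L^1$-norm, the model result is that of de Leeuw and Rudin \cite{dLR}: the extreme points in $H^1$ are the outer functions of norm one. Dyakonov \cite{D1} treated spaces of polynomials and Paley--Wiener spaces, where the answers involve conjugate pairs of zeros and multiple real zeros; see also his survey \cite{D2}. Recently, Hagen, Ulanovskii, Zelent and Zlotnikov \cite{HUZZ} found both sets for two spaces from sampling theory. The purpose of this note is to give a simpler proof of their results.

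\subsection{The spaces}

Fix $a>0$ and put
$$
G_a(x)=e^{-ax^2},\qquad H_a(x)=\frac{1}{e^{ax}+e^{-ax}}.
$$
Let $\Gamma\subset\R$ be separated: there is $\delta>0$ such that distinct points of $\Gamma$ are at distance at least $\delta$. The space $V^1_\Gamma(g)$ consists of the sums
$$
f(x)=\sum_{\gamma\in\Gamma}c_\gamma\, g(x-\gamma),\qquad c=\{c_\gamma\}\in l^1(\Gamma),
$$
with complex coefficients $c_\gamma=c_\gamma(f)$, and carries the norm of $L^1(\R)$. We consider the shift-invariant space $V^1(G_a):=V^1_\Z(G_a)$ and the quasi shift-invariant space $V^1_\Gamma(H_a)$.

Throughout, $w$ stands for $e^{2az}$. Each $f\in V^1(G_a)$ is entire, and
\begin{equation}\label{gauss}
f(z)=e^{-az^2}\sum_{n\in\Z}c_ne^{-an^2}w^n,\qquad |f(x+iy)|\le \|c\|_{l^1}\,e^{ay^2}.
\end{equation}
For the secant we have
\begin{equation}\label{sec}
H_a(z-\gamma)=\frac{e^{a(z+\gamma)}}{w+e^{2a\gamma}},\qquad |H_a(x+iy)|\le\frac{1}{2|\sinh ax|}.
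\end{equation}
Hence each $f\in V^1_\Gamma(H_a)$ is meromorphic in $\Cc$ and satisfies $f(z+\pi i/a)=-f(z)$. Its poles are simple, and they are exactly the points
$$
\gamma+\frac{\pi i}{a}\Big(k+\frac12\Big),\qquad k\in\Z,\quad c_\gamma\ne0.
$$
In both spaces, therefore, $f$ determines its coefficients, and the quotient of two non-zero elements is a $\pi i/a$-periodic meromorphic function. This periodicity was used in \cite{GRS} and \cite{HUZZ}; for the variable $w$ see also \cite{BBG,BB}.

\subsection{Main results}

The descriptions involve three conditions on $f$:
\begin{gather}
\text{no $\lambda$ with $0<\im\lambda<\pi/a$ satisfies } f(\lambda)=f(\bar\lambda)=0;\label{pair}\\
\text{no real $\lambda$ satisfies } f(\lambda)=f'(\lambda)=0;\label{double}\\
e^{2ax}f(x)\notin L^1(\R)\quad\text{and}\quad e^{-2ax}f(x)\notin L^1(\R).\label{decay}
\end{gather}

\begin{theorem}[Gaussian kernel, \cite{HUZZ}]\label{thG}
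Let $f\in V^1(G_a)$.

{\rm(i)} $f\in\Ext(V^1(G_a))$ if and only if $\|f\|_1=1$ and \eqref{pair} holds.

{\rm(ii)} $f\in\Exp(V^1(G_a))$ if and only if $f$ is extreme and both \eqref{double} and \eqref{decay} hold.
\end{theorem}

\begin{theorem}[Hyperbolic secant, \cite{HUZZ}]\label{thH}
Let $\Gamma\subset\R$ be separated and let $f\in V^1_\Gamma(H_a)$.

{\rm(i)} $f\in\Ext(V^1_\Gamma(H_a))$ if and only if $\|f\|_1=1$, \eqref{pair} holds, and $c_\gamma(f)\ne0$ for every $\gamma\in\Gamma$.

{\rm(ii)} $f\in\Exp(V^1_\Gamma(H_a))$ if and only if $f$ is extreme and both \eqref{double} and \eqref{decay} hold.
\end{theorem}

In \cite{HUZZ} the set $\Gamma$ is also taken to be relatively dense, with the remark that this is inessential. We do not use that assumption.

The outline of the proof comes from \cite{HUZZ}. One studies the functions $\tau$ for which $\tau f$ stays in the space, removes their poles, and expands them in powers of $w$. The simplification concerns the two substantial steps.

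For sufficiency one must show that an entire $\tau$ is constant. In \cite{HUZZ}, Hayman's theorem \cite{Hay} is used to bound $\tau$ from below on suitable lines, which forces $f$ to decay. We need no lower bound on any line. Instead we prove
\begin{equation}\label{key}
|f(x)|^3\,|\tau(z)|\le e^{CR^2}\qquad\text{for all } x\in\R,\ R\ge1,\ |z-x|\le R.
\end{equation}
Fixing $x$ and varying $R$ settles the extreme points; fixing $R$ and varying $x$ settles the exposed points. The proof of \eqref{key} is the classical estimate for a quotient of analytic functions, cf.\ \cite[Lecture~2]{Lev}. It is already noted in \cite{HUZZ} that the classical theory gives the growth bound needed for extreme points. Our observation is that the same estimate, with a moving center, also handles exposed points.

For necessity one must show that certain products $\tau f$ belong to the space. In \cite{HUZZ} this rests on function-theoretic descriptions of the two spaces, a regularization argument, and interpolation in Bernstein spaces. We write down the coefficients of $\tau f$ and estimate them directly. Beyond the Hahn--Banach theorem and a first course in complex and Fourier analysis, nothing is assumed.

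Section~2 contains what is common to the two generators. Theorems~\ref{thG} and~\ref{thH} are proved in Sections~3 and~4. Constants $C$ may depend on $a$, $\Gamma$ and the functions under discussion, but not on $x,z,R$ or on summation indices.

\section{Preliminaries}

\subsection{Criteria for extreme and exposed points}

Let $V$ be either of the two spaces and let $f\in V$, $f\not\equiv0$. A \emph{multiplier} of $f$ is a function $\tau=q/f$ with $q\in V$. It is meromorphic and $\pi i/a$-periodic. We call it real, bounded or non-negative if it is so on $\R$, away from its poles. The following criteria are standard (see \cite{D1,HUZZ}); we include the proof for completeness.

\begin{lemma}\label{crit}
Let $f\in V$ and $\|f\|_1=1$.

{\rm(i)} $f$ is extreme if and only if all its real bounded multipliers are constant.

{\rm(ii)} $f$ is exposed if and only if all its non-negative multipliers are constant.
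\end{lemma}

\begin{proof}
(i) Let $\tau$ be a non-constant real bounded multiplier. After subtracting a constant and scaling, $\int\tau|f|=0$ and $|\tau|\le1$ on $\R$. Then $(1\pm\tau)f$ are distinct unit vectors with midpoint $f$.

Conversely, let $q\ne f$ and $2f-q$ both lie in the ball. Equality in the triangle inequality gives $\|q\|_1=1$ and $|q|+|2f-q|=2|f|$ on $\R$. So $\tau=q/f$ takes values in $[0,2]$ there. It is not constant, since $\|q\|_1=1$ and $q\ne f$.

(ii) A functional exposing $f$ can be normalized so that $\|\Phi\|=\Phi(f)=1$. By the Hahn--Banach theorem, and since $f\ne0$ a.e., the only functional with this normalization is $\Phi(q)=\int (q/f)|f|$. For $q$ in the ball, $\re\Phi(q)=1$ exactly when $\|q\|_1=1$ and $q/f\ge0$. The claim follows.
\end{proof}

\begin{lemma}\label{poles}
Let $f$ satisfy \eqref{pair}, and let $\tau$ be a real multiplier of $f$ such that every pole of $\tau$ is a zero of $f$. Suppose that $\tau$ is bounded, or that $\tau$ is non-negative and \eqref{double} holds. Then $\tau$ is entire.
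\end{lemma}

\begin{proof}
The set of poles is invariant under conjugation and under translation by $\pi i/a$. By \eqref{pair}, it is therefore enough to exclude real poles. A bounded $\tau$ has none. A real pole of a non-negative $\tau$ has even order, so it would be a multiple zero of $f$.
\end{proof}

\subsection{An estimate for quotients}

\begin{lemma}\label{poisson}
Let $\varphi$ and $\tau$ be holomorphic near the disk $|z-x|\le2R$, and let $|\varphi|\le M$ and $|\tau\varphi|\le M$ in this disk. Then
$$
|\varphi(x)|^3\,|\tau(z)|\le M^3,\qquad |z-x|\le R.
$$
\end{lemma}

\begin{proof}
We may assume $\varphi(x)\neq0$ and $\tau\not\equiv0$. The function $u=\log(M/|\varphi|)$ is superharmonic and non-negative, and it majorizes the subharmonic function $\log|\tau|$. At points $|z-x|\le R$, the Poisson kernel of the disk is at most $(2R+R)/(2R-R)=3$. Hence
\[
\log|\tau(z)|\le\frac{3}{2\pi}\int_0^{2\pi}u(x+2Re^{i\theta})\,d\theta\le3u(x).\qedhere
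\]
\end{proof}

\begin{lemma}\label{const}
Let $\tau$ be an entire multiplier of $f$ satisfying \eqref{key}. Then $\tau$ is constant in each of the following cases:

{\rm(i)} $\tau$ is bounded on $\R$;

{\rm(ii)} $f$ satisfies \eqref{decay}.
\end{lemma}

\begin{proof}
(i) Fix $x$ with $f(x)\ne0$ and take $R=1+|z-x|$ in \eqref{key}. This gives $|\tau(z)|\le Ce^{C|z|^2}$. By periodicity, $\tau$ is bounded on both sides of the strip $0\le\im z\le\pi/a$. It is then bounded in the strip by the Phragm\'en--Lindel\"of principle (apply the maximum principle to $\tau(z)\exp(-\varepsilon\cosh(az/2-\pi i/4))$ and let $\varepsilon\to0$). Periodicity and Liouville's theorem finish the proof.

(ii) Expand $\tau$ in a Laurent series $\sum_{n\in\Z}t_nw^n$. Cauchy's inequality on the circle $|w|=e^{2ax}$ gives
$$
|t_n|e^{2anx}\le\max_{0\le y\le\pi/a}|\tau(x+iy)|.
$$
So \eqref{key} with $R=1+\pi/a$ yields
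$$
|t_n|\,e^{2anx}\,|f(x)|^3\le C,\qquad x\in\R,\ n\in\Z.
$$
Suppose that $t_n\neq0$ for some $n>0$. If this happens for some $n\ge4$, then $|f(x)|\le Ce^{-8ax/3}$ for $x\ge0$. Otherwise there is a largest $N\in\{1,2,3\}$ with $t_N\ne0$. Then $\tau(x)\sim t_Ne^{2aNx}$ as $x\to+\infty$, so $e^{2ax}|f(x)|\le C|\tau(x)f(x)|$ for large $x$. Since $f$ and $\tau f$ are integrable, both alternatives give $e^{2ax}f(x)\in L^1(\R)$, contrary to \eqref{decay}. Thus $t_n=0$ for $n>0$. The same argument with $x\to-\infty$ shows that $t_n=0$ for $n<0$.
\end{proof}

\section{Gaussian kernel: Proof of Theorem~\ref{thG}}

\subsection{Auxiliary lemmas}

In this section $V=V^1(G_a)$ and $f\in V$, $f\not\equiv 0$.

\begin{lemma}\label{Gkey}
Every entire multiplier $\tau$ of $f$ satisfies \eqref{key}.
\end{lemma}

\begin{proof}
By \eqref{gauss}, both $|f|$ and $|\tau f|$ are at most $Ce^{4aR^2}$ in any disk $|z-x|\le2R$ with real center. Apply Lemma~\ref{poisson} with $\varphi=f$.
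\end{proof}

\begin{lemma}\label{Gdiv}
If $f(\lambda)=0$ and $\zeta=e^{2a\lambda}$, then $f/(w-\zeta)\in V$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $\sum_kc_ke^{-ak^2}\zeta^k=0$. We may therefore define
$$
\beta_n:=\sum_{k>n}c_ke^{-ak^2}\zeta^{k-n-1}=-\sum_{k\le n}c_ke^{-ak^2}\zeta^{k-n-1}.
$$
Use the first sum when $n\ge0$ and the second when $n<0$. In either case $n(k-n)\ge0$, that is, $k^2-n^2\ge(k-n)^2$. Hence $d_n:=e^{an^2}\beta_n$ satisfies
$$
|d_n|\le\sum_{k\in\Z}|c_k|\,e^{-a(k-n)^2}|\zeta|^{k-n-1}.
$$
The right side is a convolution of two $l^1$ sequences, so
$$
q(z):=\sum_n d_nG_a(z-n)=e^{-az^2}\sum_n\beta_nw^n
$$
belongs to $V$. Finally, $\beta_{n-1}-\zeta\beta_n=c_ne^{-an^2}$, which means that $(w-\zeta)q=f$.
\end{proof}

\begin{lemma}\label{Gmult}
If $e^{2ax}f(x)\in L^1(\R)$, then $e^{2ax}f(x)\in V$. The same is true for $e^{-2ax}f(x)$.
\end{lemma}

\begin{proof}
The Fourier transform of $f(x)e^{-ax^2}=\sum_nc_ne^{-an^2/2}e^{-2a(x-n/2)^2}$ is given by
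$$
\int_\R f(x)e^{-ax^2}e^{2itx}\,dx=\sqrt{\frac{\pi}{2a}}\;e^{-t^2/(2a)}\sum_{n\in\Z}c_ne^{-an^2/2}e^{int}.
$$
Multiply by $e^{t^2/(2a)}$ and integrate over $|t|\le\pi$ to get $|c_0|\le C\int|f(x)|e^{-ax^2}dx$, where $C$ depends only on $a$. By translation,
\begin{equation}\label{local}
|c_\gamma|\le C\int_\R|f(x)|\,e^{-a(x-\gamma)^2}\,dx,\qquad\gamma\in\Gamma,
\end{equation}
where at present $\Gamma=\Z$. For every separated $\Gamma$,
$$
\sum_{\gamma\in\Gamma}e^{2a\gamma}e^{-a(x-\gamma)^2}=e^{2ax+a}\sum_{\gamma\in\Gamma}e^{-a(x-\gamma+1)^2}\le Ce^{2ax},
$$
and so \eqref{local} implies
\begin{equation}\label{weighted}
\sum_{\gamma\in\Gamma}e^{2a\gamma}|c_\gamma|\le C\int_\R e^{2ax}|f(x)|\,dx<\infty.
\end{equation}
Therefore $e^{2ax}f(x)=\sum_nc_ne^{a(2n+1)}G_a(x-n-1)$ belongs to $V$. For the other sign, apply this to $f(-x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thG} {\rm(i)}}

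Let $\|f\|_1=1$. We use Lemma~\ref{crit}\,(i).

{\bf Necessity.} Let $f(\lambda)=f(\bar\lambda)=0$ with $0<\im\lambda<\pi/a$. Then $\zeta=e^{2a\lambda}\notin[0,\infty)$, so
\begin{equation}\label{tau}
\tau(x)=\frac{1}{e^{2ax}-\zeta}+\frac{1}{e^{2ax}-\bar\zeta}
\end{equation}
is real and bounded. It is not constant, since $e^{2ax}\tau(x)\to2$ as $x\to+\infty$. By Lemma~\ref{Gdiv} it is a multiplier of $f$, so $f$ is not extreme.

{\bf Sufficiency.} Assume \eqref{pair} and let $\tau$ be a real bounded multiplier. Its poles are zeros of $f$, because $\tau f$ is entire. By Lemma~\ref{poles}, $\tau$ is entire, and by Lemmas~\ref{Gkey} and~\ref{const}\,(i) it is constant.

\subsection{Proof of Theorem~\ref{thG} {\rm(ii)}}

Let $f$ be extreme. We use Lemma~\ref{crit}\,(ii).

{\bf Necessity.} If $f$ has a multiple real zero $\lambda$, two applications of Lemma~\ref{Gdiv} show that $(e^{2ax}-e^{2a\lambda})^{-2}$ is a multiplier. If \eqref{decay} fails, then $e^{2ax}$ or $e^{-2ax}$ is a multiplier by Lemma~\ref{Gmult}. These functions are non-negative and non-constant, so $f$ is not exposed.

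{\bf Sufficiency.} Assume \eqref{double} and \eqref{decay}. By part (i), \eqref{pair} holds as well. A non-negative multiplier is then entire by Lemma~\ref{poles}, and constant by Lemmas~\ref{Gkey} and~\ref{const}\,(ii). \qed

\section{Hyperbolic secant: Proof of Theorem~\ref{thH}}

\subsection{Auxiliary lemmas}

Now $V=V^1_\Gamma(H_a)$ and $f\in V$, $f\not\equiv0$. We prove the counterparts of the three lemmas of Section~3.

\begin{lemma}\label{Hkey}
Every entire multiplier $\tau$ of $f$ satisfies \eqref{key}.
\end{lemma}

\begin{proof}
Given $x\in\R$ and $R\ge1$, let $D$ be the disk $|z-x|\le2R$. We cancel the nearby poles with the finite product
$$
P(z)=\prod_{\gamma\in\Gamma,\ |\gamma-x|\le3R}\frac{\cosh a(z-\gamma)}{\cosh a(x-\gamma)},\qquad P(x)=1.
$$
It has at most $CR$ factors. Each is bounded by $e^{2aR}$ on $D$, because $|\cosh a(z-\gamma)|\le\cosh a(\re z-\gamma)$.

If $|\gamma-x|\le3R$, then $P(z)H_a(z-\gamma)$ is the product of the remaining factors and the number $H_a(x-\gamma)\le1/2$. If $|\gamma-x|>3R$, then $|H_a(z-\gamma)|\le1/(2\sinh a)$ on $D$ by \eqref{sec}. Thus $|P(z)H_a(z-\gamma)|\le e^{CR^2}$ on $D$ for all $\gamma$. Summing against the coefficients of $f$ and of $\tau f$, we see that $Pf$ and $\tau Pf$ are holomorphic near $D$ and bounded by $e^{CR^2}$ on $D$. Apply Lemma~\ref{poisson} with $\varphi=Pf$.
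\end{proof}

\begin{lemma}\label{Hdiv}
Suppose that $f(\lambda)=0$, or that $\lambda=\sigma+\pi i/(2a)$ with $\sigma\in\Gamma$ and $c_\sigma=0$. Put $\zeta=e^{2a\lambda}$. Then $f/(w-\zeta)\in V$.
\end{lemma}

\begin{proof}
In both cases $\lambda$ is not a pole of $f$, so $\zeta+e^{2a\gamma}\ne0$ whenever $c_\gamma\ne0$. These numbers are bounded away from zero, since the points $e^{2a\gamma}$ can accumulate only at $0$ and $\infty$. By \eqref{sec}, for such $\gamma$ we have the partial fraction decomposition
$$
\frac{H_a(z-\gamma)}{w-\zeta}=H_a(\lambda-\gamma)\,\frac{e^{a(z-\lambda)}}{w-\zeta}-\frac{H_a(z-\gamma)}{\zeta+e^{2a\gamma}}.
$$
Consequently,
$$
\frac{f(z)}{w-\zeta}=f(\lambda)\,\frac{e^{a(z-\lambda)}}{w-\zeta}-\sum_{\gamma:\,c_\gamma\ne0}\frac{c_\gamma}{\zeta+e^{2a\gamma}}\,H_a(z-\gamma).
$$
The sum belongs to $V$. The first term vanishes in the first case. In the second case $\zeta=-e^{2a\sigma}$, and this term is a constant multiple of $H_a(z-\sigma)$.
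\end{proof}

\begin{lemma}\label{Hmult}
If $e^{2ax}f(x)\in L^1(\R)$, then $e^{2ax}f(x)\in V$. The same is true for $e^{-2ax}f(x)$.
\end{lemma}

\begin{proof}
We first prove \eqref{local}, with $C$ depending only on $a$ and $\delta$. After translating $\Gamma$ and $f$, we may assume $\gamma=0$. As in \cite{HUZZ} we integrate around a strip, but here the test function is explicit. It is a Gaussian times a normalized Blaschke product for the strip $|\im z|\le b:=\pi/(2a)$:
$$
\psi(z)=e^{-az^2}\prod_{\sigma\in\Gamma\setminus\{0\}}\frac{\tanh(a(\sigma-z)/2)}{\tanh(a\sigma/2)}.
$$
The factors are $1+O(e^{-a|\sigma|})$ locally uniformly, so $\psi$ is holomorphic for $|\im z|<2b$. Also $\psi(0)=1$, and $\psi$ vanishes on $\Gamma\setminus\{0\}$. Since $|\tanh s|\le1$ for $|\im s|\le\pi/4$,
$$
|\psi(x+iy)|\le e^{ab^2-ax^2}\prod_{k\ge1}\coth^2(ak\delta/2)=Ce^{-ax^2},\qquad |y|\le b.
$$
The residue theorem for $\psi(z)/(2\sinh a(z-\sigma))$ in this strip gives
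$$
\int_\R H_a(x-\sigma)\big(\psi(x-ib)+\psi(x+ib)\big)\,dx=\frac{\pi}{a}\,\psi(\sigma),\qquad\sigma\in\Gamma.
$$
Multiplying by $c_\sigma$ and summing, we obtain
$$
\frac\pi a\,c_0=\int_\R f(x)\big(\psi(x-ib)+\psi(x+ib)\big)\,dx.
$$
This proves \eqref{local}, and hence \eqref{weighted}.

By \eqref{sec} and \eqref{weighted} we may now write, as in \cite{HUZZ},
$$
e^{2ax}f(x)=e^{ax}\sum_{\gamma\in\Gamma}c_\gamma e^{a\gamma}-\sum_{\gamma\in\Gamma}c_\gamma e^{2a\gamma}H_a(x-\gamma),
$$
where both series converge absolutely. The last sum belongs to $V$. The remaining term is then an integrable multiple of $e^{ax}$, so it is zero. For the other sign, apply this to $f(-x)\in V^1_{-\Gamma}(H_a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thH} {\rm(i)}}

Let $\|f\|_1=1$. We use Lemma~\ref{crit}\,(i).

{\bf Necessity.} By Lemma~\ref{Hdiv}, the function \eqref{tau} is a multiplier if \eqref{pair} fails, and $(e^{2ax}+e^{2a\sigma})^{-1}$ is a multiplier if $c_\sigma=0$. Both are real, bounded and non-constant, so $f$ is not extreme in either case.

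{\bf Sufficiency.} Assume that \eqref{pair} holds and that no $c_\gamma$ vanishes. Then every pole of any $q\in V$ is also a pole of $f$, and both are simple. So the poles of a multiplier $q/f$ are zeros of $f$. A real bounded multiplier is therefore entire by Lemma~\ref{poles}, and constant by Lemmas~\ref{Hkey} and~\ref{const}\,(i).

\subsection{Proof of Theorem~\ref{thH} {\rm(ii)}}

Let $f$ be extreme. We use Lemma~\ref{crit}\,(ii).

{\bf Necessity.} If $\lambda$ is a multiple real zero of $f$, then $(e^{2ax}-e^{2a\lambda})^{-2}$ is a multiplier by Lemma~\ref{Hdiv}, applied twice. If \eqref{decay} fails, then $e^{2ax}$ or $e^{-2ax}$ is a multiplier by Lemma~\ref{Hmult}. In either case $f$ is not exposed.

{\bf Sufficiency.} Assume \eqref{double} and \eqref{decay}. By part (i), \eqref{pair} holds and no $c_\gamma$ vanishes, so again the poles of any multiplier are zeros of $f$. A non-negative multiplier is thus entire by Lemma~\ref{poles}, and constant by Lemmas~\ref{Hkey} and~\ref{const}\,(ii). \qed

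\end{document}
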